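\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\app}[2]{#1\langle #2\rangle}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\hole}{[\cdot]}
\newcommand{\hr}{\Longrightarrow_{\mathrm h}}
\newcommand{\br}{\Longrightarrow_{\beta}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Rp}{\mathrel{\mathcal R^{+}}}
\newcommand{\Ss}{\mathrel{\mathcal S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Trees from Prefixes:\\ A Short Proof of Full Abstraction for Functions as Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

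\begin{abstract}
Sangiorgi and Xu gave conditions under which an encoding of the $\lambda$-calculus into the $\pi$-calculus is fully abstract for L\'evy-Longo trees or for B\"ohm trees. We give a simpler proof of their theorem, with one argument for both kinds of tree. The up-to technique assumed in the theorem is applied to a relation made only of prefixed processes, so that no transition of an encoded term or context has to be analysed. Three of the original assumptions turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Milner's encodings of the $\lambda$-calculus into the $\pi$-calculus \cite{Mil92} turn functions into communicating processes, and so expose them to concurrent observers. Once an equivalence on processes is fixed, an encoding induces an equality on $\lambda$-terms. The \emph{full abstraction} problem is to describe this equality without mentioning processes. For Milner's call-by-name encoding and weak bisimilarity, the answer is equality of \emph{L\'evy-Longo trees} (LTs) \cite{San00,SW01}.

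Sangiorgi and Xu \cite{SX18} turned this result into a general theorem. They give conditions on an encoding, an equivalence $\asymp$ and an auxiliary preorder $\leq$ under which the induced equality is that of LTs, and a variant of the conditions under which it is that of \emph{B\"ohm trees} (BTs). One condition is that $\asymp$ validates a proof technique called `up to $\leq$ and contexts'. To prove completeness (equal trees give equivalent processes), they apply the technique to relations on encoded terms, in three separate arguments. Each argument moves a transition across $\leq$, decomposes the resulting transition of a guarded context, and relies on the invariance of tree equality under renaming. To prove soundness (the converse), they extract subterms from encoded abstractions and applications by means of inverse contexts.

To our knowledge this is the only proof of the general theorem. Durier, Hirschkoff and Sangiorgi \cite{DHS19} have reproved completeness for Milner's encoding, LTs and bisimilarity. They use a unique-solution theorem for equations, whose proof again analyses the transitions of guarded expressions; unique solution of contractions \cite{San17} is a related method. Sakayori and Sangiorgi \cite{SS25} obtain LTs, BTs and BTs with infinite $\eta$ from a family of encodings into the internal $\pi$-calculus.

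Our proof rests on two observations.
\begin{enumerate}
\item The technique can be applied to the \emph{prefixed subprocesses} of the encodings instead of the encodings themselves. A prefixed process has a single transition, given by an axiom. Parallel composition, restriction and communication all stay in the common context, which the technique allows us to discard. One relation then covers the three completeness results. The preorder $\leq$ need not be an expansion relation, and the encoding need not commute with substitutions.
\item Encoded abstractions need no inverse context, because $(\lambda x.M)x$ reduces to $M$.
\end{enumerate}
The first observation is the main one, and we have not seen it used before. The second is folklore in the $\lambda$-calculus. The conditions, and the use of inverse contexts for the arguments of a variable, are due to Sangiorgi and Xu. The coinductive view of tree equality comes from \cite{San94,Las99}, and the treatment of several kinds of tree through a set of meaningless terms from infinitary rewriting \cite{KOV99}. No result of these papers is used in the proofs.

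We read the statement in \cite{SX18} as its proof there requires, in two respects. First, the full abstraction theorem \cite[Theorem~4.10]{SX18} is obtained by joining a completeness theorem and a soundness theorem. The latter assumes a `rendez-vous cancellation' property, which is not repeated in the joint statement. We keep this assumption, and do not claim the statement without it. Second, an inverse context must serve for both of the terms being compared.

\medskip\noindent\emph{Structure of the paper.}
Sections~\ref{s:back} and~\ref{s:enc} fix the calculi and the notion of encoding. Section~\ref{s:cond} states the conditions and the theorems. Section~\ref{s:ex} illustrates the first observation on Milner's encoding, and Section~\ref{s:concl} concludes. The complete proofs are in Appendix~\ref{a:proofs}.

\section{Background}\label{s:back}

\subsection{The $\lambda$-calculus}

Terms $M ::= x \mid \lambda x.M \mid MN$ are taken modulo $\alpha$-conversion, and a tilde denotes a tuple. We write $\br$ for many-step $\beta$-reduction and $\hr$ for many-step head reduction \cite{Bar84}. A term is \emph{solvable} if it head-reduces to a head normal form $\lambda\til x.yM_1\cdots M_n$. The \emph{order} of an unsolvable $M$ is the supremum of the $k$ such that $M\hr\lambda x_1\ldots x_k.M'$ for some $M'$.

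Head reduction is deterministic and proceeds underneath abstractions. Hence an unsolvable of finite order $k$ head-reduces to $\lambda x_1\ldots x_k.M_0$ with $M_0$ unsolvable of order $0$, and one of order $\infty$ head-reduces to $\lambda x.M'$ with $M'$ unsolvable of order $\infty$. The term $\Omega=(\lambda x.xx)(\lambda x.xx)$ has order $0$. The term $\Xi=(\lambda xy.xx)(\lambda xy.xx)$ has order $\infty$, and so has every $\lambda\til x.\Xi$.

We treat LTs and BTs together. Call a term \emph{void} if it is unsolvable of order $0$ (for LTs), or if it is unsolvable (for BTs).

\begin{definition}[shapes and trees]\label{d:tree}
Each term $M$ has exactly one of the following \emph{shapes}, and its \emph{tree} $t(M)$ is defined coinductively, modulo $\alpha$-conversion.
\begin{itemize}
\item Shape $\bot$: $M$ is void. Then $t(M)=\bot$.
\item Shape $\lambda$: $M$ is not void and head-reduces to an abstraction. If $\lambda x.M'$ is the first such reduct, then $t(M)=\lambda x.t(M')$. Note that $\lambda x.M'$ is not void either.
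\item Shape $(y,n)$: $M\hr yM_1\cdots M_n$. Then $t(M)$ has root $y$ and children $t(M_1),\ldots,t(M_n)$.
\end{itemize}
\end{definition}

The customary LTs and BTs \cite[Definition~2.1]{SX18} are obtained by merging each maximal chain of $\lambda$-nodes with the node that ends it, and writing $\top$ for an infinite chain. In particular, if $t(M)=t(N)$, then one of the following holds:
\begin{itemize}
\item $M$ and $N$ have head normal forms $\lambda\til x.yM_1\cdots M_n$ and $\lambda\til x.yN_1\cdots N_n$, with $t(M_i)=t(N_i)$ for all $i$;
\item $M$ and $N$ are unsolvable and, in the case of LTs, have the same order.
\end{itemize}

\subsection{The (asynchronous) $\pi$-calculus}

\emph{Agents} are processes $P,Q$ or abstractions $F,G$, taken modulo $\alpha$-conversion:
\[
P ::= \mathbf 0 \;\mid\; \out a{\til b} \;\mid\; g.P \;\mid\; (P_1\,|\,P_2) \;\mid\; \nu a\,P \;\mid\; \app Fa
\qquad
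g ::= a(\til b) \;\mid\; {!a(\til b)}
\qquad
F ::= (a)P .
\]
We call $g$ a \emph{prefix}; a replication sign counts as part of the prefix. Agents, contexts and name substitutions are assumed to respect a sorting.

The labelled transitions are the standard ones \cite[Figure~1]{SX18}. As usual, the bound names of an action are chosen fresh for the processes being compared. We write $\overset{\widehat\mu}{\Longrightarrow}$ for a $\mu$-transition preceded and followed by any number of $\tau$-transitions, the $\mu$-transition being optional when $\mu=\tau$. All we need to know is that, up to the choice of $\til b$, the only transitions of prefixed processes are
\begin{equation}\label{e:prefix}
a(\til b).P\xrightarrow{a(\til b)}P
\qquad\text{and}\qquad
!a(\til b).P\xrightarrow{a(\til b)}P\,|\,{!a(\til b).P}.
\end{equation}

A \emph{context} is an agent with zero or more holes, each standing for a process or for an abstraction. Filling a hole may capture names. A context is \emph{guarded} if every hole lies underneath a prefix. By the grammar, a hole for an abstraction can occur inside a process only in the form $\app{\hole}q$.

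A \emph{precongruence} is a preorder on agents preserved by all contexts, and a \emph{congruence} is a symmetric precongruence. A relation is \emph{plain} if it relates $\app{((a)P)}b$ and $P\{b/a\}$ in both directions, for all $a,b,P$.

\section{Encodings of the $\lambda$-calculus and full abstraction}\label{s:enc}

We regard $\lambda$-variables as names. An \emph{encoding} $\enc\cdot$ maps $\lambda$-terms to abstractions and is compositional: there are contexts $C^x_\lambda$ and $C_{\mathrm{app}}$ with
\[
\enc{\lambda x.M}=C^x_\lambda[\enc M],\qquad \enc{MN}=C_{\mathrm{app}}[\enc M,\enc N].
\]
Auxiliary bound names of these contexts are chosen fresh for the terms at hand. Every $\lambda$-context $K$ thus has an encoding $\enc K$, with $\enc{K[\til M]}=\enc K[\enc{\til M}]$. The \emph{abstraction contexts} of the encoding are the contexts $\enc{\lambda x.\hole}$, and its \emph{variable contexts} are the contexts $\enc{y\hole_1\cdots\hole_n}$ for $n\geqslant0$.

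\begin{definition}[soundness, completeness, full abstraction]
Given a relation $\asymp$ on agents, write $M\simeq N$ for $\enc M\asymp\enc N$. For a given kind of tree, the encoding and $\asymp$ are \emph{sound} if $M\simeq N$ implies $t(M)=t(N)$, \emph{complete} if $t(M)=t(N)$ implies $M\simeq N$, and \emph{fully abstract} if they are both.
\end{definition}

\section{Conditions for completeness and soundness}\label{s:cond}

Fix an encoding and two relations $\asymp$ and $\leq$ on agents, and let $\geq$ be the inverse of $\leq$. Three conditions are common to completeness and soundness.

\begin{definition}
The encoding is \emph{admissible} (for $\asymp$ under $\leq$) if:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\asymp$ is a congruence, $\leq$ is a plain precongruence, and ${\geq}\subseteq{\asymp}$;
\item $\enc{(\lambda x.M)N}\geq\enc{M\{N/x\}}$ for all $x,M,N$;
\item $M\simeq\Omega$ for every unsolvable $M$ of order $0$.
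\end{enumerate}
\end{definition}

\subsection{Completeness conditions}

For a relation $\mathcal R$ on processes, write $P\Rp Q$ if there are a context $C$ and tuples of processes $\til P,\til Q$ such that
\[
P\geq C[\til P],\qquad Q\geq C[\til Q],\qquad\text{and for each $i$, either } P_i\R Q_i \text{ or } P_i\asymp Q_i .
\]

\begin{definition}[candidates]
A symmetric relation $\mathcal R$ on processes, closed under substitutions, is a \emph{candidate} if $P\R Q$ and $P\xrightarrow{\mu}P'$ imply $Q\overset{\widehat\mu}{\Longrightarrow}Q'$ for some $Q'$ with $P'\Rp Q'$. It is a \emph{prefix candidate} if, in addition, all its pairs have the form $(g.P,\,g.Q)$.
\end{definition}

Sangiorgi and Xu assume that $\asymp$ \emph{validates the up-to-$\leq$-and-contexts technique} \cite[Definition~4.1]{SX18}. This says that $\asymp$ contains all candidates, even those whose closure under substitutions is limited to the pairs placed underneath an input in $C$. It therefore implies the first of our two conditions.
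\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Every prefix candidate is contained in $\asymp$.
\item The variable contexts are guarded.
\end{enumerate}

\begin{theorem}[completeness]\label{t:comp}
Suppose that the encoding is admissible and that \textup{(C1)} and \textup{(C2)} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the abstraction contexts are guarded, or if $M\simeq N$ for all unsolvables $M,N$ of order $\infty$, then the encoding and $\asymp$ are complete for LTs.
\item If $M\simeq\Omega$ for every unsolvable $M$ of order $\infty$, then they are complete for BTs.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a:comp}. Two terms with the same tree are either equated outright by the conditions, or reduce to a common context whose encoding is guarded. We cut this encoding at its outermost prefixes, and put in the candidate only the pieces that have been cut off.

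\subsection{Soundness conditions}

\begin{definition}[inverse and cancellation]\label{d:inv}
A \emph{rendez-vous context} is a context
\[
W=\nu\til b\,\bigl(\out a{\til c}\;|\;b(z).\hole\bigr),\qquad b\in\til b\subseteq\til c ,
\]
where the names $a$ and $b$ are fresh for the processes placed in the hole.
\begin{itemize}
\item A context $C$ with $n$ holes for abstractions \emph{has an inverse} if, for each $1\leqslant i\leqslant n$ and any two tuples $\til F,\til G$ of abstractions, there are a context $D$ and a rendez-vous context $W$, with $z$ fresh for $\til F$ and $\til G$, such that
\[
D[C[\til F]]\geq W[\app{F_i}z]\qquad\text{and}\qquad D[C[\til G]]\geq W[\app{G_i}z].
\]
\item The relation $\asymp$ has the \emph{rendez-vous cancellation} property if $W[P]\asymp W[Q]$ implies $P\asymp Q$, for every rendez-vous context $W$.
\end{itemize}
\end{definition}

The conditions for soundness are the following.
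\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item $\asymp$ has the rendez-vous cancellation property.
\item The variable contexts have an inverse.
\item $y\til M\not\simeq\Omega$ for all $y,\til M$; and $y\til M\simeq y'\til N$ only if $y=y'$ and the two tuples have the same length.
\end{enumerate}
We also call a term $\lambda x.M$ \emph{separated} if $\lambda x.M\not\simeq\Omega$ and $\lambda x.M\not\simeq y\til N$ for all $y,\til N$.

\begin{theorem}[soundness]\label{t:sound}
Suppose that the encoding is admissible and that \textup{(S1)--(S3)} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If every term $\lambda x.M$ is separated, then the encoding and $\asymp$ are sound for LTs.
\item If $\lambda x.M$ is separated whenever $M$ is solvable, and $N\simeq\Omega$ for every unsolvable $N$ of order $\infty$, then they are sound for BTs.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a:sound}. The inequalities force related terms to have the same shape. We then pass to their immediate subterms, by rule $\beta$ for shape $\lambda$ and by an inverse context for shape $(y,n)$.

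\paragraph{Full abstraction.}
The main theorem is the conjunction of Theorems~\ref{t:comp} and~\ref{t:sound}.

\begin{theorem}[full abstraction]\label{t:fa}
Suppose that the encoding is admissible and that \textup{(C1)}, \textup{(C2)} and \textup{(S1)--(S3)} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume that every term $\lambda x.M$ is separated. If the abstraction contexts are guarded, or if $M\simeq N$ for all unsolvables $M,N$ of order $\infty$, then the encoding and $\asymp$ are fully abstract for LTs.
\item Assume that $\lambda x.M$ is separated whenever $M$ is solvable. If $N\simeq\Omega$ for every unsolvable $N$ of order $\infty$, then the encoding and $\asymp$ are fully abstract for BTs.
\end{enumerate}
\end{theorem}

Theorems~\ref{t:comp}, \ref{t:sound} and~\ref{t:fa} contain Theorems~4.4, 4.9 and~4.10 of \cite{SX18}, respectively, and the second alternative in clause (i) is Theorem~4.11 there. In detail, the preamble and hypothesis (1) of \cite[Theorem~4.10]{SX18} give (A1). Its hypotheses (2)--(7) give, in order, (C1), (C2), (S2), (A2), (A3) and (S3). Condition (S1) is the one inherited from \cite[Definition~4.8(3)]{SX18}. We have not assumed that $\leq$ is an expansion relation, that the abstraction contexts have an inverse, or that $\enc{M\sigma}=\enc M\sigma$.

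\section{An example with call-by-name}\label{s:ex}

Milner's call-by-name encoding is given by $\enc x=(p)\,\out xp$ and
\[
\enc{\lambda x.M}=(p)\,p(x,q).\app{\enc M}q,\qquad
\enc{MN}=(p)\,\nu r,y\,\bigl(\app{\enc M}r\;|\;\out r{y,p}\;|\;!y(q).\app{\enc N}q\bigr).
\]
It is admissible for bisimilarity under expansion \cite[Section~5]{SX18}. Let $M$ and $N$ have the same tree, with head normal forms $xM_1$ and $xN_1$. Then
\[
\app{\enc M}p\geq C\bigl[\,!y(q).\app{\enc{M_1}}q\,\bigr]
\qquad\text{and}\qquad
\app{\enc N}p\geq C\bigl[\,!y(q).\app{\enc{N_1}}q\,\bigr],
\]
where $C=\nu r,y\,(\out xr\,|\,\out r{y,p}\,|\,\hole)$. The original proof puts the pair $(\app{\enc M}p,\app{\enc N}p)$ in the candidate. It must then account for the internal steps that simulate head reduction, and for the actions of $C$. We put in the candidate the two replications that fill the hole. Their one transition releases $\app{\enc{M_1}}q$ and $\app{\enc{N_1}}q$, which can be cut in the same way.

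\section{Conclusions and future work}\label{s:concl}

The only operational fact in our proof is \eqref{e:prefix}. The argument therefore applies unchanged to the synchronous calculus: it suffices to let $g$ range over output prefixes too.

Condition (C1) may be of use for equivalences that observe divergence. Under the literal definition of the full technique, every weak bisimulation is a candidate (take $C=\hole$), so an equivalence that validates it equates $\mathbf 0$ with a purely divergent process. This objection does not apply to prefix candidates, which have no $\tau$-transitions. We have not re-examined the conditions for particular encodings and equivalences.

Cancellation is used once, to infer $M_i\simeq N_i$ from $yM_1\cdots M_n\simeq yN_1\cdots N_n$. That implication is itself necessary for full abstraction. We do not know whether it follows from the other conditions without (S1).

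\appendix
\section{The proofs for Section~\ref{s:cond}}\label{a:proofs}

The encoding is admissible throughout. By compositionality and (A1), $\simeq$ is a congruence on $\lambda$-terms.

\subsection{Auxiliary results}

\begin{lemma}\label{l:aux}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $M\br N$, then $\enc M\geq\enc N$, and hence $M\simeq N$.
\item If $\app Fp\asymp\app Gp$ with $p$ not free in $F$ or $G$, then $F\asymp G$.
\item If $M$ is unsolvable of finite order $k$, then $M\simeq\lambda x_1\ldots x_k.\Omega$. If all unsolvables of order $\infty$ are related by $\simeq$ to $\Omega$, then all unsolvables are.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from (A2), as the encoding is compositional and $\geq$ is a precongruence.

(2) Write $F=(p)P$ and $G=(p)Q$. By plainness, $P\asymp\app Fp\asymp\app Gp\asymp Q$. Now abstract over $p$.

(3) We have $M\hr\lambda x_1\ldots x_k.M_0$ with $M_0$ unsolvable of order $0$, so (1) and (A3) give the first claim. Under the extra assumption, $M\simeq\lambda\til x.\Omega\simeq\lambda\til x.\Xi\simeq\Omega$.
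\end{proof}

\subsection{The completeness theorem}\label{a:comp}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
\emph{Step 1: unfolding.}
If $t(M)=t(N)$, then either $M\simeq N$, or there is a $\lambda$-context $K$ such that
\begin{equation}\label{e:unfold}
\enc K\text{ is guarded},\qquad M\br K[\til M],\qquad N\br K[\til N],\qquad t(M_i)=t(N_i)\text{ for all }i.
\end{equation}
Indeed, if $M$ and $N$ are solvable, their head normal forms give $K=\lambda\til x.y\hole_1\cdots\hole_n$, and $\enc K$ is guarded by (C2). If they are unsolvable, Lemma~\ref{l:aux}(3) and the hypothesis of (i) or (ii) give $M\simeq N$, except in one case: the trees are LTs, both terms have order $\infty$, and the abstraction contexts are guarded. In that case take $K=\lambda x.\hole$; the two bodies again have order $\infty$.

\medskip\noindent\emph{Step 2: the relation.}
Call $(\app{\enc M}p,\app{\enc N}p)$ a \emph{basic pair} if $t(M)=t(N)$, where $p$ is any name. Let $\mathcal S$ be the least relation on processes that contains the basic pairs and is closed under substitutions and under contexts (that is, $\til P\Ss\til Q$ implies $C[\til P]\Ss C[\til Q]$). Put
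\[
\mathcal R=\{(g.P,\;g.Q)\;:\;P\Ss Q,\ g\text{ a prefix}\}\;\subseteq\;\mathcal S .
\]
Since $\mathcal S$ is symmetric and closed under substitutions, so is $\mathcal R$.

\medskip\noindent\emph{Step 3: $\mathcal S\subseteq\mathcal R^+$.}
The relation $\mathcal R^+$ is closed under contexts, because contexts compose and $\geq$ is a precongruence. It is also closed under substitutions. For if $P\Rp Q$, then plainness gives
\[
P\{b/a\}\;\geq\;\app{((a)P)}b\;\Rp\;\app{((a)Q)}b\;\leq\;Q\{b/a\},
\]
whence $P\{b/a\}\Rp Q\{b/a\}$ by transitivity of $\geq$; and any substitution acts on $P$ and $Q$ as a finite sequence of such single substitutions.

It remains to show that each basic pair $(\app{\enc M}p,\app{\enc N}p)$ is in $\mathcal R^+$. If $M\simeq N$, the two processes are related by $\asymp$, and the context $\hole$ will do. Otherwise take $K$ as in \eqref{e:unfold} and let $E=\app{\enc K}p$. By Lemma~\ref{l:aux}(1),
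\[
\app{\enc M}p\geq E[\enc{\til M}]\qquad\text{and}\qquad\app{\enc N}p\geq E[\enc{\til N}].
\]
Cut $E$ at its outermost prefixes, writing $E=C[g_1.E_1,\ldots,g_m.E_m]$. As $E$ is guarded, all its holes lie in the $E_j$, and each occurs there in the form $\app{\hole_i}q$. So $E_j[\enc{\til M}]$ and $E_j[\enc{\til N}]$ come from filling one context with basic pairs $(\app{\enc{M_i}}q,\app{\enc{N_i}}q)$, and they are related by $\mathcal S$. Hence $g_j.E_j[\enc{\til M}]\R g_j.E_j[\enc{\til N}]$ for every $j$, and $C$ witnesses $\app{\enc M}p\Rp\app{\enc N}p$.

\medskip\noindent\emph{Step 4: conclusion.}
Take a pair $(g.P,\,g.Q)$ of $\mathcal R$, with $P\Ss Q$. By \eqref{e:prefix}, each component has one transition, and the labels are the same. The pair of derivatives is $(P,Q)$ or $(P\,|\,g.P,\;Q\,|\,g.Q)$. It lies in $\mathcal S$, and so in $\mathcal R^+$. Thus $\mathcal R$ is a prefix candidate, and $\mathcal R\subseteq{\asymp}$ by (C1). Then $\mathcal S\subseteq\mathcal R^+\subseteq{\asymp}$ by (A1). In particular, if $t(M)=t(N)$, then $\app{\enc M}p\asymp\app{\enc N}p$ for a fresh $p$, and $M\simeq N$ by Lemma~\ref{l:aux}(2).
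\end{proof}

\subsection{The soundness theorem}\label{a:sound}

\begin{proof}[Proof of Theorem~\ref{t:sound}]
In both (i) and (ii), every non-void term $\lambda x.M'$ is separated, and every void term is related by $\simeq$ to $\Omega$. The latter is (A3) for LTs and Lemma~\ref{l:aux}(3) for BTs. Using Lemma~\ref{l:aux}(1), a term of shape $\bot$, $\lambda$ or $(y,n)$ is therefore related by $\simeq$ to, respectively, $\Omega$, a separated term $\lambda x.M'$, or a term $yM_1\cdots M_n$. By separation and (S3), such representatives of different shapes are unrelated.

Now let $M\simeq N$. The two terms have the same shape, and we show that the immediate subterms in Definition~\ref{d:tree} are related as well. For shape $\bot$ there are none.

For shape $\lambda$, choose the same bound variable on both sides. Then $\lambda x.M'\simeq\lambda x.N'$, so
\[
M'\simeq(\lambda x.M')x\simeq(\lambda x.N')x\simeq N'.
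\]

For shape $(y,n)$, we have $y\til M\simeq y\til N$. Fix $i$, and let $D$ and $W$ be given by (S2) for the context $\enc{y\hole_1\cdots\hole_n}$ and the tuples $\enc{\til M},\enc{\til N}$. By (A1),
\[
W[\app{\enc{M_i}}z]\;\asymp\;D[\enc{y\til M}]\;\asymp\;D[\enc{y\til N}]\;\asymp\;W[\app{\enc{N_i}}z].
\]
Now (S1) gives $\app{\enc{M_i}}z\asymp\app{\enc{N_i}}z$, and Lemma~\ref{l:aux}(2) gives $M_i\simeq N_i$.

By induction on $d$, the trees of any two related terms thus agree up to depth $d$, for every $d$. Hence $t(M)=t(N)$.
\end{proof}

\end{document}
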